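\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\begin{document}

\title{Many-body effective potentials for ultracold molecules\\ shielded by a static electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polar molecules shielded by a static electric field can now form dense self-bound droplets. Calculations on such systems add up effective pair potentials, with no control over the resulting error. In this paper we obtain an effective potential for any number $N$ of molecules, from equations that cost $O(N^3)$ operations per iteration. Within the manifold of near-resonant rotational states, it is exact for two and three molecules. For larger $N$ we prove that its error per molecule is of fifth order in the dipolar coupling, with explicit constants independent of $N$. A sum of exact pair potentials is already in error at third order. We also find a collective limit to shielding, at a density proportional to the detuning from resonance. Beyond this limit, a sum of pair potentials can give the wrong sign for the energy of a crystal.
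\end{abstract}

\maketitle

\section{Introduction}

Collisional shielding has made it possible to cool polar molecules to quantum degeneracy. It may be achieved with microwaves \cite{Karman2018,Lassabliere2018,Bigagli2024} or with a static electric field that brings two pair states close to resonance \cite{Avdeenkov2006,Wang2015,Gonzalez2017,Li2021}. Jung \emph{et al.}\ \cite{Jung2026} have recently used a static field to evaporate bosonic NaRb and observe self-bound droplets. Their simulations suggest that the droplets are filaments, with neighbouring molecules near the minimum of the shielded potential. A molecule in such a system interacts strongly with several others at once.

The theory of static-field shielding is well developed for two molecules. Lassabli\`ere and Qu\'em\'ener \cite{Lassabliere2022} obtained an effective potential from the two resonant pair states. Mukherjee, Santos and Hutson \cite{MSH} added the remaining pair states by a Van Vleck transformation. Their potential is cheap to evaluate and agrees closely with full diagonalisation. Pair potentials have since been studied for static fields combined with microwaves \cite{Wang2026,Cardinale2026}. The many-body calculations of refs.\ \cite{Jung2026,Cardinale2026} assume that the potential energy is a sum over pairs.

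For microwave shielding, that assumption is known to fail. Prieschl \emph{et al.}\ \cite{Prieschl2026} found large nonadditive effects by diagonalising the Hamiltonians for three and four molecules. Yang and Karman \cite{Yang2026} derived the leading three-body term, building on work by B\"uchler \emph{et al.}\ \cite{Buchler2007}. These results do not carry over to static fields, where the resonant process changes the states of two molecules together. The closest analogue is a F\"orster resonance between Rydberg atoms. There, excitation exchange produces many-body broadening \cite{Anderson1998,Mourachko1998} and nonadditive interactions among three atoms \cite{Cano2012,Samajdar2026}.

In this paper we extend the effective potential of ref.\ \cite{MSH} to any number of molecules. We derive the leading three-body terms in closed form and then give a coupled model that is correct through fourth order. We prove a bound on its error that holds at the spacing of molecules in a filament. Finally, we show that resonant exchange produces a collective effect at high density that sums of pair potentials miss.

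\section{Theory}

\subsection{Hamiltonian and its matrix elements}

We treat each molecule as a rigid rotor with rotational constant $b$ and dipole moment $\mu$. In a field $\boldsymbol F$ along $Z$, its Hamiltonian is $\hat h=b\hat{\boldsymbol n}^2-\hat{\boldsymbol\mu}\cdot\boldsymbol F$. The field-dressed states $(\tilde n,m)$ have energies $E_{\tilde nm}$, and the reduced field is $\tilde F=F\mu/b$. For $N$ molecules at fixed positions,
\begin{equation}
\hat H=\sum_i\hat h_i+\sum_{i<j}\hat{\boldsymbol\mu}_i\cdot\mathsf J_{ij}\cdot\hat{\boldsymbol\mu}_j,
\qquad
\mathsf J_{ij}=\frac{\mathsf 1-3\hat{\boldsymbol R}_{ij}\hat{\boldsymbol R}_{ij}}{4\pi\epsilon_0R_{ij}^3}.
\label{eq:H}
\end{equation}
The $ZZ$ component of $\mathsf J_{ij}$ is $J_{ij}=(1-3\cos^2\theta_{ij})/(4\pi\epsilon_0R_{ij}^3)$, and we set $J_{ii}=0$.

The molecules are prepared in $(1,0)$. Shielding occurs when the detuning
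\begin{equation}
\Delta=2E_{10}-E_{00}-E_{20}\approx0.684\,b\,(\tilde F-\tilde F_\textrm{X})
\end{equation}
is positive, where $\tilde F_\textrm{X}=3.244$. We write $d_{\tilde n\tilde n'}=\langle\tilde n,0|\hat\mu_Z|\tilde n',0\rangle$ and define
\begin{equation}
g=d_{01}d_{12},\qquad\delta_0=d_{00}-d_{11},\qquad\delta_2=d_{22}-d_{11}.
\end{equation}
Numerical examples use the values in Table \ref{tab:d}.

\begin{table}[b]
\caption{Dipole matrix elements from ref.\ \cite{MSH}, in the form $d/\mu=d^{(0)}+d^{(1)}(\tilde F-\tilde F_\textrm{X})$, for $0<\tilde F-\tilde F_\textrm{X}<0.6$.\label{tab:d}}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & $d_{00}$ & $d_{11}$ & $d_{22}$ & $d_{01}$ & $d_{02}$ & $d_{12}$\\
\hline
$d^{(0)}$ & 0.598 & $-0.146$ & $-0.172$ & 0.345 & 0.093 & 0.512\\
$d^{(1)}$ & 0.058 & 0.084 & $-0.053$ & $-0.043$ & $-0.010$ & $-0.009$
\end{tabular}
\end{ruledtabular}
\end{table}

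\subsection{Shielding for many molecules}

The pair state (1,0)+(1,0) is coupled to (0,0)+(2,$m$), with $m=0,\pm1$. These states lie below it by $\Delta_m$, with $\Delta_{\pm1}>\Delta_0=\Delta$. The states with $m=\pm1$ supply the repulsion near $\theta=55^\circ$ \cite{MSH}, so we retain them. All other directly coupled pair states are separated by energies of order $b$.

We denote $(1,0)$ by $\circ$, $(0,0)$ by $\dn$ and $(2,m)$ by $\up$, and refer to $\dn$ and $\up$ as \emph{flips}. The \emph{near-resonant manifold} is spanned by the product states with equal numbers of the two types of flip. A state $X$ with $p$ of each has \emph{rank} $p$, and the initial state $|0\rangle$ has rank 0. We measure energies from the asymptotic energy of $|0\rangle$. The projection of Eq.\ \ref{eq:H} onto the manifold is
\begin{equation}
\hat H=V^{(1)}-\hat\Delta+\sum_{i<j}\hat W_{ij},\qquad V^{(1)}=d_{11}^2\sum_{i<j}J_{ij},
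\label{eq:Hres}
\end{equation}
where $\hat W_{ij}=\hat{\boldsymbol\mu}_i\cdot\mathsf J_{ij}\cdot\hat{\boldsymbol\mu}_j-d_{11}^2J_{ij}$. The operator $\hat\Delta$ is diagonal. Its eigenvalue $\Delta_X$ is the sum of $\Delta_m$ over the $\up$ flips, so $\Delta_X\ge p\Delta$. The shielded adiabat $V_N$ is the highest eigenvalue of Eq.\ \ref{eq:Hres}. The dimension of the manifold grows exponentially with $N$.

With molecule $i$ written first and $\nu,\nu'\in\{\dn,\up\}$, the blocks of $\hat W_{ij}$ that act within the manifold are
\begin{subequations}\label{eq:blocks}
\begin{align}
G_{ij}&=\langle\dn\up|\hat W_{ij}|\circ\circ\rangle,&
K^\nu_{ij}&=\langle\nu\circ|\hat W_{ij}|\circ\nu\rangle,&
S^\nu_{ij}&=\langle\nu\circ|\hat W_{ij}|\nu\circ\rangle,\\
U^\textrm{x}_{ij}&=\langle\dn\up|\hat W_{ij}|\up\dn\rangle,&
U^{\nu\nu'}_{ij}&=\langle\nu\nu'|\hat W_{ij}|\nu\nu'\rangle-S^\nu_{ij}-S^{\nu'}_{ji},
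\end{align}
\end{subequations}
together with their adjoints. They are vectors or matrices in the suppressed labels $m$. The block $G$ creates a pair of flips, $K$ moves a flip, $S$ shifts its energy, and $U$ describes the interaction between two flips.

For numerical examples we use the \emph{three-state model}, which retains only $m=0$. It becomes exact as $\Delta/b\to0$ at fixed $\mu^2J_{ij}/\Delta$, and for $N=2$ it is the model of ref.\ \cite{Lassabliere2022}. In terms of $\hat c_\nu^\dagger=|\nu\rangle\langle\circ|$ and the flip numbers $\hat N_\nu$,
\begin{equation}
\hat H=V^{(1)}-\Delta\hat N_\up+\sum_{i\ne j}J_{ij}\left(\hat L_i^\dagger\hat L_j+d_{11}\hat\zeta_i+\tfrac12\hat\zeta_i\hat\zeta_j+d_{02}^2\hat\xi_i^\dagger\hat\xi_j\right),
\label{eq:H3}
\end{equation}
where $\hat L=d_{01}\hat c_\dn^\dagger+d_{12}\hat c_\up$, $\hat\zeta=\delta_0\hat c_\dn^\dagger\hat c_\dn+\delta_2\hat c_\up^\dagger\hat c_\up$ and $\hat\xi=\hat c_\dn^\dagger\hat c_\up$. Every block is then $J_{ij}$ times a constant:
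\begin{equation}
(G,K^\dn,K^\up,S^\dn,S^\up,U^{\dn\dn},U^{\up\up},U^{\dn\up},U^\textrm{x})_{ij}
=(g,d_{01}^2,d_{12}^2,d_{11}\delta_0,d_{11}\delta_2,\delta_0^2,\delta_2^2,\delta_0\delta_2,d_{02}^2)\,J_{ij}.
\label{eq:const}
\end{equation}

\section{Analytic effective potentials}

We seek an approximation to $V_N$ that avoids diagonalisation. Section \ref{sec:pert} gives the leading nonadditive terms, Sec.\ \ref{sec:cc} gives a more accurate coupled model, and Sec.\ \ref{sec:err} bounds its error.

\subsection{Perturbative model}\label{sec:pert}

We first consider second order in the complete rotor basis. An intermediate state in which two molecules have changed state can be reached only by the interaction between those two, so its contribution is pairwise additive. Nonadditivity arises only when a single molecule is polarised by two others, as in refs.\ \cite{Buchler2007,Yang2026}. Molecule $j$ produces a field $\boldsymbol{\mathcal E}_{ij}=-d_{11}\mathsf J_{ij}\cdot\hat{\boldsymbol Z}$ at molecule $i$. The cross terms in the polarisation energy are
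\begin{equation}
V_\textrm{ind}=-\sum_i\sum_{j<k}\boldsymbol{\mathcal E}_{ij}\cdot\boldsymbol\alpha\cdot\boldsymbol{\mathcal E}_{ik},
\qquad
\alpha_\parallel=\frac{\partial d_{11}}{\partial F},\qquad\alpha_\perp=\frac{d_{11}}{F},
\label{eq:ind}
\end{equation}
with $j,k\ne i$. The polarisabilities follow by expanding $E_{10}(|\boldsymbol F+\boldsymbol{\mathcal E}|)$ to second order. Equation \ref{eq:ind} contains no resonant denominator.

Resonant nonadditivity begins at third order. The first-order amplitude for $\dn$ on $i$ and $\up$ on $j$ is $t^{(1)}_{ij}=\hat\Delta^{-1}G_{ij}$. The third-order energy is the expectation value of $\sum\hat W_{ij}$ in the first-order correction to $|0\rangle$. The part that involves three distinct molecules is
\begin{equation}
V_\textrm{res}=\sum_{i,j,k\ \textrm{distinct}}t^{(1)\dagger}_{ij}\left[K^\dn_{ik}t^{(1)}_{kj}+K^\up_{jk}t^{(1)}_{ik}+(S^\dn_{ik}+S^\up_{jk})t^{(1)}_{ij}\right].
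\end{equation}
In the three-state model, each triple of molecules contributes
\begin{equation}
V_{123}=\frac{g^2}{\Delta^2}\Big\{6(d_{01}^2+d_{12}^2)J_{12}J_{23}J_{31}
+d_{11}(\delta_0+\delta_2)\big[J_{12}^2(J_{13}+J_{23})+\textrm{cyclic}\big]\Big\}.
\label{eq:V123}
\end{equation}
The first term is a resonant form of the Axilrod-Teller interaction \cite{Axilrod1943}. The second arises because the field of one molecule changes the detuning for the other two.

The two terms compete in a filament. Consider a long regular chain along $Z$, with nearest-neighbour coupling $J$. The required sums are $\sum_{k,l\ge1}[kl(k+l)]^{-3}=0.1361$ and $\sum_{k\ge1}2k^{-6}[2\zeta(3)-k^{-3}]=2.888$. At resonance they give
\begin{equation}
\frac{V_\textrm{res}}{N}=(0.311-0.303)\frac{\mu^2g^2J^3}{\Delta^2}.
\label{eq:chain}
\end{equation}
The leading nonadditivity of a single-file chain is thus accidentally small. The cancellation is specific to this geometry.

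\subsection{Fully coupled model}\label{sec:cc}

To go further, we use the exponential wavefunction of coupled-cluster theory \cite{Cizek1966},
\begin{equation}
|\Psi\rangle=e^{\hat T}|0\rangle,\qquad
\hat T=\sum_{i\ne j}\sum_mt_{ij,m}\,\hat c^\dagger_{\dn i}\hat c^\dagger_{\up m,j}.
\end{equation}
We define pair energies $e_{ij}=G_{ij}^\dagger t_{ij}+G_{ji}^\dagger t_{ji}$ and their sums $e_i=\sum_{j\ne i}e_{ij}$. Projecting the Schr\"odinger equation onto $|0\rangle$ gives
\begin{equation}
V^\textrm{cc}_N=V^{(1)}+\sum_{i<j}e_{ij}.
\label{eq:Vcc}
\end{equation}
Projecting it onto the states of rank 1 gives
\begin{align}
\hat\Delta\,t_{ij}=G_{ij}
&+\Big(\sum_{k\ne i}S^\dn_{ik}+\sum_{k\ne j}S^\up_{jk}+U^{\dn\up}_{ij}\Big)t_{ij}+U^\textrm{x}_{ij}t_{ji}
+\sum_{k\ne i,j}\big(K^\dn_{ik}t_{kj}+K^\up_{jk}t_{ik}\big)\nonumber\\
&+{\sum_{k,l}}'\big(G_{kl}^\dagger t_{il}\big)t_{kj}-(e_i+e_j-e_{ij})\,t_{ij},
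\label{eq:amp}
\end{align}
where the prime requires $i,j,k,l$ to be distinct. The primed sum comes from creating two pairs and annihilating one flip from each. Annihilating a complete spectator pair gives $e_{kl}t_{ij}$, which cancels the corresponding part of the energy. The last term is the part that remains.

Equation \ref{eq:amp} is solved by iteration from $t=0$. Each step consists of matrix products and costs $O(N^3)$ operations. If the molecules lie on a line along $Z$ or in a plane perpendicular to it, the $XZ$ and $YZ$ components of $\mathsf J_{ij}$ vanish. The amplitudes with $m=\pm1$ are then zero, and Eq.\ \ref{eq:const} may be used directly.

The complete effective potential is
\begin{equation}
V_\textrm{eff}=\sum_{i<j}V^\textrm{fc}_\textrm{eff}(R_{ij},\theta_{ij})+V_\textrm{ind}
+\Big[V_N^\textrm{cc}-\sum_{i<j}V_2^\textrm{cc}(\boldsymbol R_{ij})\Big],
\label{eq:Veff}
\end{equation}
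where $V^\textrm{fc}_\textrm{eff}$ is the fully coupled pair potential of ref.\ \cite{MSH}. Equation \ref{eq:Veff} reduces to that potential for $N=2$, and it contains all nonadditive terms of second order. The only nonadditive terms omitted at third and fourth order are those with an intermediate state outside the manifold. Each such state replaces a denominator $\Delta_X$ by an off-resonant one. The perturbative model replaces the square bracket by $V_\textrm{res}$.

There are no states of rank 2 for $N\le3$. Equations \ref{eq:Vcc} and \ref{eq:amp} are then exact within the manifold at every geometry, and $V_N$ is their highest root. For example, a pair in the three-state model has
\begin{equation}
V_2=d_{11}^2J+\tfrac12\Big[\sqrt{(\Delta+\kappa J)^2+8g^2J^2}-(\Delta+\kappa J)\Big],
\qquad\kappa=d_{11}^2-d_{00}d_{22}-d_{02}^2.
\label{eq:V2}
\end{equation}
For an equilateral triangle perpendicular to the field, all six amplitudes are equal and
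\begin{equation}
V_3=3d_{11}^2J+\tfrac12\Big[\sqrt{(\Delta+\kappa'J)^2+24g^2J^2}-(\Delta+\kappa'J)\Big],
\end{equation}
with $\kappa'=\kappa-d_{01}^2-d_{12}^2-d_{11}(\delta_0+\delta_2)$. At $\tilde F=3.46$, the shielding energy $V_3-V^{(1)}$ exceeds its pairwise value by 3\%, 12\% and 16\% for $\mu^2J/\Delta=0.1$, 0.5 and 1.

\subsection{Accuracy for any number of molecules}\label{sec:err}

For each block $B$ in Eq.\ \ref{eq:blocks}, let $|B_{ij}|$ be the largest sum of absolute values in one of its columns. We measure its strength by
\begin{equation}
[B]=\frac1\Delta\max_i\sum_{j\ne i}\max\big(|B_{ij}|,|B_{ji}|\big).
\end{equation}
We set $\gamma=[G]$, $\sigma=[S^\dn]+[S^\up]$, $\tau=[K^\dn]+[K^\up]$ and $u=\frac12[U^{\dn\dn}]+\frac12[U^{\up\up}]+[U^{\dn\up}]+[U^\textrm{x}]$, and define
\begin{align}
\Phi(s)&=\gamma+\sigma s+\tau s(1+2s)+us(1+s)+\gamma s(1+s)(1+2s)^2,\\
\rho(s)&=(2\tau+u)s^2+\gamma(8s^3+4s^4).
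\end{align}

Suppose that there is a number $s>0$ with $\Phi(s)\le s$ and $q\equiv\Phi'(s)<1$. Let $G_\textrm{max}$ be the largest modulus of a component of any $G_{ij}$. The following then hold for every $N$:
\begin{enumerate}
\item[(i)] The adiabat $V_N$ is nondegenerate and lies at least $(1-q)\Delta$ above every other eigenvalue in the manifold.
\item[(ii)] Iteration of Eq.\ \ref{eq:amp} from $t=0$ converges. After $\ell$ steps, the energy is within $NG_\textrm{max}sq^\ell$ of $V^\textrm{cc}_N$.
\item[(iii)] The error of the coupled model satisfies
\begin{equation}
|V_N-V^\textrm{cc}_N|\le NG_\textrm{max}\frac{\gamma\,\rho(s)}{(1-q)^2}.
\label{eq:bound}
\end{equation}
\end{enumerate}

We prove these statements by the method of Kirkwood and Thomas \cite{Kirkwood1983,Datta2002}, in the form used by Bravyi \emph{et al.}\ \cite{Bravyi2008}. The general estimates of ref.\ \cite{Bravyi2008} require much weaker coupling than occurs here. We obtain useful constants by counting each type of flip and each rank separately.

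For each state $X$ of rank $p\ge1$, let $\hat X$ be the product of operators $\hat c^\dagger$ that creates it from $|0\rangle$. These products commute, and two that share a molecule multiply to zero. With $\hat C=\sum_Xc_X\hat X$, the vector $e^{\hat C}|0\rangle$ is an eigenvector of $\hat H$ if and only if
\begin{equation}
c_X=\mathcal F_X(C)\equiv\frac1{\Delta_X}\sum_{i<j}\langle X|e^{-\hat C}\hat W_{ij}e^{\hat C}|0\rangle
\label{eq:KT}
\end{equation}
for all $X$. Its eigenvalue is given by Eq.\ \ref{eq:Vcc}, with $t$ replaced by the rank-1 part of $C$.

For a given pair, let $A_i$ be the part of $\hat C$ that flips $i$ but not $j$. Let $A_j$ be the converse, and let $Q$ be the part that flips both. The rest of $\hat C$ commutes with $\hat W_{ij}$ and cancels. Since no molecule can be flipped twice, $e^{\pm(A_i+A_j+Q)}=1\pm(A_i+A_j+Q)+A_iA_j$. Hence
\begin{align}
e^{-\hat C}\hat W_{ij}e^{\hat C}|0\rangle=\Big[G
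&+S_i(A_i+Q)+S_j(A_j+Q)+(1-A_i)KA_i+(1-A_j)KA_j\nonumber\\
&+U(Q+A_iA_j)+(1-A_i-A_j-Q+A_iA_j)\,G^\dagger(Q+A_iA_j)\Big]|0\rangle.
\label{eq:expand}
\end{align}
Here each block acts on the factors to its right, and $S_i$ is the shift of molecule $i$ due to $j$. The terms $S_iA_iA_j$ and $S_jA_iA_j$ have cancelled between the two exponentials. When $C$ has only rank 1, the rank-1 part of Eq.\ \ref{eq:KT} is Eq.\ \ref{eq:amp}.

We use the norm
\begin{equation}
\|C\|=\sum_{p\ge1}s_p(C),\qquad
s_p(C)=\max_{k,\nu}\sum_{\substack{X\ \textrm{of rank}\ p\\ \textrm{with flip}\ \nu\ \textrm{on}\ k}}|c_X|,
\end{equation}
where the sum includes all labels $m$. Each term of Eq.\ \ref{eq:expand} contains one block $B$ and up to four factors from $\hat C$. We regard each factor as \emph{attached} to the block at one molecule, $i$ or $j$. The combination $A_i+Q$ counts as one factor attached at $i$. Fix the ranks $p_1,p_2,\ldots$ of the factors and the types of flip on which the block acts and at which the factors are attached. This fixes the rank $p$ of the result. We claim that the term, summed over ordered pairs $(i,j)$, contributes at most
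\begin{equation}
[B]\prod_as_{p_a}(C)
\label{eq:count}
\end{equation}
to $s_p(\mathcal F(C))$.

To show this, require the result to have a flip of type $\nu$ on molecule $k$. If the block acts on a factor $Q$, attach that factor at a flip of type $\nu$ whenever there is one on $i$ or $j$. The flip on $k$ can arise in two ways.

First, it may belong to factor $a$ without being its point of attachment. Summing over this factor with $k$ fixed gives at most $s_{p_a}$. Its point of attachment can then be chosen in $n_a$ ways, where $n_a=p_a-1$ if the attachment has type $\nu$ and $n_a=p_a$ otherwise. The sum over the other index of the block gives at most $[B]\Delta$. Every remaining factor now has its attachment fixed and gives at most its own $s_p$. Factor $a$ contributes exactly $n_a$ flips of type $\nu$ to the result, apart from its attachment.

Second, the flip may be one on $i$ or $j$ that has not already been counted. One index of the block is then equal to $k$. Summing over the other index and over the factors gives at most $[B]\Delta\prod_as_{p_a}$.

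Each flip of type $\nu$ in the result thus accounts for at most $[B]\Delta\prod_as_{p_a}$. There are $p$ such flips, and division by $\Delta_X\ge p\Delta$ gives Eq.\ \ref{eq:count}.

We now sum over ranks and types for $\|C\|\le s$. A factor on which the block acts has its type fixed by the block and gives $s$. A factor to the left of the block may have either type and gives $2s$. The terms in $G$, $S$, $K$, $U$ and $G^\dagger$ then give the five terms of $\Phi(s)$, in that order. The estimate is linear in each factor, so for $\|C\|,\|C'\|\le s$,
\begin{equation}
\|\mathcal F(C)\|\le\Phi(s)\le s,\qquad\|\mathcal F(C)-\mathcal F(C')\|\le q\|C-C'\|.
\end{equation}
The map $\mathcal F$ is therefore a contraction on this ball and has a fixed point $C$, with eigenvalue $E$. Its rank-1 truncation is also a contraction and has a fixed point $T$. A change $\delta t$ in the amplitudes changes Eq.\ \ref{eq:Vcc} by at most $NG_\textrm{max}\|\delta t\|$, which proves (ii).

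Any independent eigenvector may be written $e^{\hat C}(y_0+\hat Y)|0\rangle$, with $\hat Y=\sum_Xy_X\hat X\ne0$. Let its eigenvalue be $E-\epsilon$. The commutator of $e^{-\hat C}\hat He^{\hat C}$ with $\hat Y$ is the derivative of that operator with respect to $C$ in the direction $Y$. The eigenvalue equation therefore gives
\begin{equation}
(1-\epsilon/\Delta_X)\,y_X=[\mathcal F'(C)Y]_X .
\end{equation}
The right-hand side has norm at most $q\|Y\|$. If $\epsilon<(1-q)\Delta$, every factor $1-\epsilon/\Delta_X$ exceeds $q$, which is a contradiction. Thus $E=V_N$, and (i) follows.

Finally, $\mathcal F(T)-T$ consists of the terms of Eq.\ \ref{eq:expand} that have rank 2 or more when every factor has rank 1. These are the quadratic terms in $K$ and $U$, and the cubic and quartic terms in $G^\dagger$. Their norm is at most $\rho(s)$, so $\|C-T\|\le\rho/(1-q)$. Amplitudes of higher rank enter the rank-1 equations only through $G^\dagger Q$, with $Q$ of rank 2. The rank-1 part $C_1$ of $C$ therefore satisfies
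\begin{equation}
\|C_1-T\|\le q\|C_1-T\|+\gamma\rho/(1-q).
\end{equation}
Solving for $\|C_1-T\|$ and multiplying by $NG_\textrm{max}$ proves (iii).

In the three-state model, all the strengths are proportional to
\begin{equation}
\Lambda=\frac{\mu^2}{\Delta}\max_i\sum_j|J_{ij}|.
\end{equation}
Throughout the range of Table \ref{tab:d}, $\gamma\le0.177\Lambda$, $\sigma\le0.113\Lambda$, $\tau\le0.382\Lambda$ and $u\le0.358\Lambda$. Thus
\begin{equation}
\Phi(s)\le\Lambda\,(0.177+1.030s+2.007s^2+1.416s^3+0.708s^4).
\end{equation}
Taking $s=0.2$ shows that (i) to (iii) hold whenever $\Lambda\le0.42$. For $\Lambda\le1/3$ we may take $s=0.306\Lambda$, which gives $q<1/2$ and
\begin{equation}
\frac{|V_N-V_N^\textrm{cc}|}{N}\le0.015\,\Lambda^4\mu^2\max_{i,j}|J_{ij}|\le0.015\,\Lambda^5\Delta.
\label{eq:num}
\end{equation}
Three iterations are enough to reach this order. By contrast, a sum of exact pair potentials omits Eq.\ \ref{eq:V123}, which is of order $\Lambda^3\Delta$.

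The second-order pair potential $d_{11}^2J+2g^2J^2/\Delta$ has its minimum at $J=-d_{11}^2\Delta/4g^2$. A regular chain with this spacing has $\Lambda=0.41$ at resonance and less at higher fields, so the results apply whatever its length. The bound is conservative for this geometry. For a chain with $\Lambda=1/3$, it allows an error of about 2\% of the shielding energy, which exceeds the third-order nonadditivity.

\section{Collective limit to shielding}

In a three-dimensional sample at fixed density, $\Lambda$ grows as $\ln N$. We now derive two bounds for the three-state model that remain useful when $\Lambda$ is large.

\subsection{Upper bound and collective modes}

Let $J_\lambda$ be the eigenvalues of the matrix $J_{ij}$, and let $J_+$ be the largest. For any operators $\hat O_i$, we have $\sum_{ij}J_{ij}\hat O_i^\dagger\hat O_j\le J_+\sum_i\hat O_i^\dagger\hat O_i$. We apply this to $\hat\zeta$ and $\hat\xi$ in Eq.\ \ref{eq:H3}, and use $\hat N_\dn=\hat N_\up$, to obtain
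\begin{align}
\hat H-V^{(1)}&\le-\Delta'\hat N_\up+\sum_{i\ne j}J_{ij}\hat L_i^\dagger\hat L_j,\label{eq:op}\\
\Delta'&=\Delta-\big[\tfrac12(\delta_0^2+\delta_2^2)+d_{02}^2\big]J_+-|d_{11}|\big(|\delta_0|+|\delta_2|\big)\max_i\Big|\sum_jJ_{ij}\Big|.
\end{align}
Suppose that $\Delta'>(d_{01}+d_{12})^2J_+$. We write $\Delta'\hat N_\up=\Delta_\dn\hat N_\dn+\Delta_\up\hat N_\up$, with $\Delta_\dn+\Delta_\up=\Delta'$ and $\Delta_\dn/\Delta_\up=d_{01}/d_{12}$. We then replace the flips by independent bosons, as in the oscillator model of dispersion forces \cite{Bade1957}. The right-hand side of Eq.\ \ref{eq:op} is a restriction of the resulting operator, so the replacement cannot lower its highest eigenvalue.

The bosonic operator separates into modes $\lambda$. Each is minus a quadratic form with positive diagonal coefficients $\Delta_\dn-d_{01}^2J_\lambda$ and $\Delta_\up-d_{12}^2J_\lambda$, and pair coupling $-gJ_\lambda$. The determinant $g\Delta'[\Delta'/(d_{01}+d_{12})^2-J_\lambda]$ is also positive, so the form is definite. A Bogoliubov transformation gives
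\begin{align}
0\le V_N-V^{(1)}&\le\frac12\sum_\lambda\Big[\Delta'-(d_{01}^2+d_{12}^2)J_\lambda-\Omega(J_\lambda,\Delta')\Big],\label{eq:upper}\\
\Omega(J,\Delta)&=\sqrt{[\Delta-(d_{12}+d_{01})^2J]\,[\Delta-(d_{12}-d_{01})^2J]}.
\end{align}
The lower inequality follows by using $|0\rangle$ as a trial function. For weak coupling, the upper bound tends to $g^2\sum_{i\ne j}J_{ij}^2/\Delta$, which is the second-order pair sum.

In the harmonic approximation, with static shifts neglected, $\Omega(J_\lambda,\Delta)$ is the detuning for creating a pair of flips in mode $\lambda$. It vanishes when $(d_{01}+d_{12})^2J_\lambda=\Delta$. Exchange can thus bring a collective mode into resonance even when every isolated pair is far from it. Related soft modes and pair-creation instabilities occur in other dipolar systems \cite{Wilson2014,Bilitewski2023}. The next bound does not use the harmonic approximation.

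\subsection{Lower bound and failure of pairwise additivity}

We assign a phase $\varphi_i$ to each molecule. Let $|p\rangle$ be the normalised sum of all states of rank $p$, with a factor $e^{-i\varphi_i}$ for each $\dn$ and $e^{i\varphi_i}$ for each $\up$. As trial function we take an equal superposition of about $\sqrt N$ consecutive states $|p\rangle$ near $p=fN/2$, with $0<f<1$. Its two-molecule matrix elements follow by counting. For example,
\begin{equation}
\langle p+1|\hat c^\dagger_{\dn i}\hat c^\dagger_{\up j}|p\rangle
=\frac{(p+1)\sqrt{(N-2p)(N-2p-1)}}{N(N-1)}\,e^{i(\varphi_i-\varphi_j)}.
\end{equation}
Hopping has the same phase, with modulus $p(N-2p)/[N(N-1)]$. To within $O(N^{-1/2})$, every two-molecule expectation value in Eq.\ \ref{eq:H3} equals its value in a product of the states
$\sqrt{1-f}\,|\circ\rangle+\sqrt{f/2}\,(e^{-i\varphi_i}|\dn\rangle+e^{i\varphi_i}|\up\rangle)$.

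We define $\bar J_r=N^{-1}\sum_{i\ne j}J_{ij}\cos[r(\varphi_i-\varphi_j)]$ and $\bar\delta=(\delta_0+\delta_2)/2$. The variational principle gives
\begin{equation}
\frac{V_N-V^{(1)}}{N}\ge-\frac{f\Delta}{2}+\frac{f(1-f)}{2}(d_{01}+d_{12})^2\bar J_1+\frac{f^2}{4}d_{02}^2\bar J_2
+\frac12\big[(d_{11}+f\bar\delta)^2-d_{11}^2\big]\bar J_0,
\label{eq:var}
\end{equation}
apart from a correction $O[(1+\Lambda)\Delta N^{-1/2}]$. This bound also holds when the states with $m=\pm1$ are included, since the trial function remains in the manifold.

Now consider a cubic crystal of density $n$, shaped as a sphere or a prolate spheroid along $Z$. We choose $\varphi_i=kZ_i$ and let $N\to\infty$ before $k\to0$. The dipolar lattice sums in this limit are \cite{Cohen1955}
\begin{equation}
\bar J_1=\bar J_2=\frac{2n}{3\epsilon_0},\qquad\bar J_0=\frac n{\epsilon_0}\Big(\mathcal N_Z-\frac13\Big),
\end{equation}
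where $\mathcal N_Z\le1/3$ is the depolarisation factor. For $f<1/2$, Table \ref{tab:d} gives $|d_{11}+f\bar\delta|\le|d_{11}|$. The last two terms of Eq.\ \ref{eq:var} are therefore nonnegative and may be dropped. We define
\begin{equation}
n_\textrm{c}=\frac{3\epsilon_0\Delta}{2(d_{01}+d_{12})^2},\qquad y=\frac n{n_\textrm{c}}.
\end{equation}
For $y>1$, the choice $f=(1-1/y)/2$ gives
\begin{equation}
\liminf_{N\to\infty}\frac{V_N-V^{(1)}}{N}\ge\frac{(y-1)^2}{8y}\,\Delta.
\label{eq:lower}
\end{equation}
The density $n_\textrm{c}$ is the one at which $\Omega$ vanishes for long waves along the field.

We compare this with the pair sum for a body-centred cubic crystal with a cube axis along $Z$. We take the limit $\Delta/b\to0$, where the pair potential of ref.\ \cite{MSH} reduces to Eq.\ \ref{eq:V2}. In units of the cube edge, the first seven shells contribute 0, 12, 0.75, 1.221, 0, 0.188 and 0.080 to $\sum(1-3\cos^2\theta)^2R^{-6}$. They contribute 28.23 to $\sum R^{-6}$, whose total is 29.05 \cite{Jones1925}. The angular factor averages to at most 2 in each shell, so the complete angular sum is less than 16. Hence $\sum_jJ_{ij}^2<4(n/4\pi\epsilon_0)^2$.

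Every coupling in this crystal satisfies $J_{ij}\ge-n/4\pi\epsilon_0$, and Eq.\ \ref{eq:V2} gives $V_2-d_{11}^2J\le2g^2J^2/(\Delta+\kappa J)$. Table \ref{tab:d} gives $\mu^2n/4\pi\epsilon_0=0.1625\,y\Delta$ and $\kappa=0.116\mu^2$. For $y\le2$, the pairwise shielding energy per molecule is therefore less than $0.0035\,y^2\Delta$. For a long needle, $V^{(1)}/N=-0.00726\,y\Delta$. In the large-$N$ limit with $1<y\le2$, we thus have
\begin{equation}
\frac1{N\Delta}\sum_{i<j}V_2<-0.00725\,y+0.0035\,y^2,\qquad
\frac{V_N}{N\Delta}\ge-0.00726\,y+\frac{(y-1)^2}{8y}.
\end{equation}
For $1.35\le y\le2$, the pair sum is negative while the true potential is positive. At $y=2$, the pair sum underestimates the shielding energy by more than a factor of four. The minimum of the pair sum for this crystal lies near $y=1.2$, which is already beyond the collective limit.

These statements concern the potential surface; zero-point motion will favour lower densities. For NaRb, with $\mu=3.2$ D and $\Delta/h=17$ MHz, $n_\textrm{c}=1.8\times10^{15}$ cm$^{-3}$. This is about 30 times the mean droplet density measured at that detuning \cite{Jung2026}.

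\section{Contrast with microwave shielding}

With microwaves, the field of one molecule can drive a near-resonant transition in another while the first stays in its initial state. Three-body terms then appear at second order and are comparable to the shielding itself \cite{Yang2026}. For four molecules in a square, the pair sum can misjudge the well depth by nearly a factor of three \cite{Prieschl2026}.

With a static field, the corresponding term is $V_\textrm{ind}$. For comparable separations, its ratio to the pairwise shielding is of order $\alpha_\parallel d_{11}^2\Delta/2g^2\approx0.03\,\Delta/b$. Resonant nonadditivity begins one order later, and almost cancels in a chain near resonance. Pair potentials should therefore work better for static-field shielding in dilute gases and thin filaments. This supports their use in ref.\ \cite{Jung2026}.

In dense three-dimensional systems, however, exchange among many molecules adds coherently and reduces the effective detuning. The density at which this becomes important is proportional to $\Delta/\mu^2$. It is lowest for strongly polar molecules close to resonance, at the small detunings that also avoid two-molecule bound states \cite{Jung2026}.

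\section{Conclusions}

We have obtained an effective potential, Eq.\ \ref{eq:Veff}, for any number of molecules shielded by a static electric field. It retains the pair potential of Mukherjee, Santos and Hutson and adds the nonadditive interactions at polynomial cost. Within the near-resonant manifold, the coupled model is exact for three molecules and correct through fourth order for any number. We have proved an error bound and an energy gap with constants that do not depend on $N$. We have also proved that pairwise additivity can give the wrong sign for the potential energy at densities somewhat above $n_\textrm{c}$.

The bounds apply to molecules at fixed positions within the near-resonant manifold. More distant rotational states enter the nonadditive potential only at second order, and we have not treated nonadiabatic loss. The closing of the gap at $n_\textrm{c}$ is obtained only in the harmonic approximation. Its effect on collisional loss remains an open question.

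\section*{Data availability statement}

No simulations were performed. The numerical values follow from the formulae given here and from the cited data.

\end{document}
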